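\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\wt}{wt}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Gr\"obner cones of Hodge algebra structures on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
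We find the facets of the maximal cone in the Gr\"obner fan of the Pl\"ucker ideal given by any partial order such that both the order and its reverse make the Pl\"ucker algebra an algebra with straightening laws. The result holds for all partial flag varieties of type A and all minuscule varieties. It extends Makhlin's description of two such cones for complete flags. We then classify the orders of this kind that sort the Pl\"ucker variables by the number of subscripts, which for Grassmannians is no restriction, and list the facets for each of them. Finally, we answer a question of Makhlin by showing that the semistandard and PBW-semistandard cones are combinatorially equivalent only when $n\le4$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The maximal cones in the Gr\"obner fan of an ideal $I$ correspond to its monomial initial ideals, and the faces of such a cone enumerate the degenerations lying between $I$ and the monomial ideal. Few of these cones are known when $I$ is the ideal of Pl\"ucker relations. Makhlin~\cite{M1} found the facets of two of them for the complete flag variety, those given by semistandard tableaux and by the PBW-semistandard tableaux of~\cite{Fe}. He notes that the Grassmannian versions follow from his results, and leaves other partial flag varieties aside. Cones coming from cluster structures are described in~\cite{BMN} for $\mathrm{Gr}(2,n)$ and $\mathrm{Gr}(3,6)$, and in~\cite{INT,IS} for cluster algebras of finite type.

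The two kinds of tableaux were later included in an exponentially large family of standard monomial theories, defined by chain-order polytopes and pipe dreams~\cite{M2}. To our knowledge, the cones of the other members of this family have not been determined. Our goal is a single description covering all of these cones, and all others of the same kind, for every flag variety.

Fix a nonempty set $K\subset[1,n-1]$ and let $\Omega$ consist of the subsets $a\subset[1,n]$ with $|a|\in K$. Let $I\subset R=\bC[X_a,a\in\Omega]$ be the Pl\"ucker ideal of the variety of flags in $\bC^n$ with set of dimensions $K$. We call a partial order on $\Omega$ a \emph{Hodge order} if $R/I$ is an algebra with straightening laws (\cite{DEP}) with respect to both this order and its reverse. Such algebras are also called symmetric ASLs~\cite{BV}. The two orders in~\cite{M1} have this property by Theorems 3.5 and 7.2 there. The products of incomparable variables then generate an initial ideal $I^m$, and we denote its cone by $C(I,I^m)$.

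We call $(a,b;c,d)$ a \emph{tight quadruple} if
\begin{itemize}
\item $a$ and $b$ are incomparable and both lie between $c$ and $d$, where $c<d$;
\item $X_aX_b$ and $X_cX_d$ have the same multidegree and the same torus weight;
\item every element of the interval $[c,d]$ other than $a$, $b$ is comparable to both.
\end{itemize}
The pair $\{a,b\}$ is unordered.

\begin{customthm}{A}\label{thmA}
For every $K$ and every Hodge order, $C(I,I^m)$ is defined by the inequalities $w_a+w_b<w_c+w_d$, one for each tight quadruple. None of them is redundant. The same is true for every Hodge order on the Pl\"ucker coordinates of a minuscule variety.
\end{customthm}

The order need not be a lattice a priori, and neither the statement nor the proof requires an intermediate toric degeneration. The result also passes to Richardson subvarieties (Corollary~\ref{richardson}).

Next we determine the orders themselves. Call a Hodge order \emph{monotone} if $a\le b$ implies $|a|\ge|b|$, so that standard monomials are tableaux with columns sorted by length. For a Grassmannian this is automatic. Consider the Young diagram
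\[Y=\bigcup_{k\in K}[1,k]\times[1,n-k].\]
An \emph{array} is a family of subsets $B_{r,t}\subset[1,n]$, $(r,t)\in Y$, such that $|B_{r,t}|=r+t-1$ and $B_{r,t}\subset B_{r',t'}$ whenever $r\le r'$ and $t\le t'$.

\begin{customthm}{B}\label{thmB}
Monotone Hodge orders are in bijection with arrays, and each of them is isomorphic to the lattice of semistandard columns. The facets of the corresponding cone are read off from the array as in Theorem~\ref{explicit}. For $K=\{k_1<\dots<k_s\}$ their number is
\begin{equation}\label{count}
\frac{n(n-3)}2\sum_{j=1}^s\binom{n-4}{k_j-2}+(n-1)\sum_{j=1}^{s-1}\binom{n-2-k_{j+1}+k_j}{k_j-1}.
\end{equation}
\end{customthm}

Here $\binom pq=0$ unless $0\le q\le p$. The orders of~\cite{M2} are among those in Theorem~\ref{thmB} (Example~\ref{pipes}). Our construction of an order from an array should be regarded as a variant of the pipe dream construction. The new points are the completeness of the list and the description of the cones.

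At the end of~\cite[Section 8]{M1} it is asked whether the two cones found there, which have equally many facets, are unimodularly or at least combinatorially equivalent. We give the answer.

\begin{customthm}{C}\label{thmC}
For complete flags in $\bC^n$, the semistandard and PBW-semistandard cones are unimodularly equivalent if $n\le4$ and are not combinatorially equivalent if $n\ge5$.
\end{customthm}

The argument that every facet comes from a tight quadruple (Lemma~\ref{necessary}) is the degree three argument of~\cite{M1} in a general setting. It may be seen as a statement about first order deformations of Stanley--Reisner rings, cf.~\cite{AC,INT}. The main work in Theorem~\ref{thmA} is the converse. The intervals that appear in Section~\ref{arraycone} are double-tailed diamonds, which were linked to minuscule Pl\"ucker relations by Lax~\cite{L}.

Two natural questions are not settled here. We do not describe the cone when the straightening condition is assumed for an order but not for its reverse. Also, non-monotone Hodge orders exist (Remark~\ref{nonmonotone}); Theorem~\ref{thmA} applies to them, but we do not classify them.

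\section{Hodge orders and their cones}

In this section $\Omega$ is any finite set and $I$ is a homogeneous ideal in $R=\bC[X_a,a\in\Omega]$. For $w\in\bR^\Omega$ we give $X_a$ the degree $w_a$ and let $\initial_wI$ be spanned by the components of least degree of the elements of $I$. This ideal has the same Hilbert function as $I$ (see~\cite{St}). We write $C(I,J)=\{w\mid\initial_wI=J\}$.

Given a partial order on $\Omega$, a monomial is \emph{standard} if its factors are pairwise comparable. The other monomials span an ideal $I^m$. The order is a \emph{Hodge order} for $I$ if the following two conditions hold.
\begin{enumerate}[label=(H\arabic*)]
\item The standard monomials project to a basis of $R/I$.
\item If $a,b$ are incomparable and $X_cX_d$, $c\le d$, occurs in the expansion of $X_aX_b$ in this basis, then $c<a<d$ and $c<b<d$.
\end{enumerate}
The difference between $X_aX_b$ and its expansion is a \emph{straightening relation}. These relations form a basis of the quadratic part of $I$. A quadruple $(a,b;c,d)$ as in (H2) is called a \emph{term}, and its \emph{vector} is
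\[\chi=e_c+e_d-e_a-e_b\in\bZ^\Omega.\]
Different terms have non-proportional vectors. Fix a Hodge order and a strictly increasing injection $\lambda:\Omega\to\bZ$.

\begin{proposition}\label{allterms}
The cone $C(I,I^m)$ is nonempty and consists of those $w$ for which $(w,\chi)>0$ for the vector $\chi$ of every term.
\end{proposition}
\begin{proof}
The point $w_a=3^{\lambda(a)}$ satisfies the inequalities. They imply $I^m\subset\initial_wI$, and equality follows from (H1). Conversely, if $\initial_wI=I^m$, then the initial part of a straightening relation can only be its non-standard monomial.
\end{proof}

Thus the vectors of terms generate a pointed cone $C^\vee$, whose extreme rays correspond to the facets of $\overline{C(I,I^m)}$. We call a term \emph{essential} if its vector spans an extreme ray. We say that a term \emph{lies in} an interval if its four elements do.

\begin{lemma}\label{face}
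For any interval $[x,y]$, the vectors of the terms lying in $[x,y]$ generate a face of $C^\vee$.
\end{lemma}
\begin{proof}
Set $w'_z=0$ for $z\le y$ and $w'_z=3^{\lambda(z)}$ otherwise. Consider a term $(a,b;c,d)$ with vector $\chi$. If $d\le y$, then $(w',\chi)=0$. Otherwise $w'_d>w'_a+w'_b$, so $(w',\chi)>0$. Similarly, set $w''_z=0$ for $z\ge x$ and $w''_z=3^{-\lambda(z)}$ otherwise. Then $(w'+w'',\chi)\ge0$, with equality precisely when $x\le c$ and $d\le y$.
\end{proof}

\begin{lemma}\label{necessary}
If a term $(a,b;c,d)$ is essential, then every $x\in[c,d]\setminus\{a,b\}$ is comparable to both $a$ and $b$.
\end{lemma}
\begin{proof}
Choose $w$ in the relative interior of the corresponding facet. The ideal $J=\initial_wI$ contains $X_aX_b-\gamma X_cX_d$ for some $\gamma\ne0$, as well as every non-standard quadratic monomial other than $X_aX_b$. For $w'\in C(I,I^m)$ we get $\initial_{w'}J\supset I^m$, hence $\initial_{w'}J=I^m$. So $J$ contains no standard monomials. But if $x$ is incomparable to $a$ or to $b$, then $X_xX_aX_b\in J$, and the standard monomial $X_cX_xX_d$ lies in $J$.
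\end{proof}

\section{Quadratic Pl\"ucker relations}

We now collect the properties of the Pl\"ucker ideal used in the proof of Theorem~\ref{thmA}. Let $K$, $\Omega$ and $I$ be as in the introduction. The ideal $I$ is prime, contains no variables, and is homogeneous for the grading $\wt X_a=(\one_a,e_{|a|})\in\bZ^n\times\bZ^K$, where $\one_a$ is the indicator vector. We write $a-i+j$ for $(a\setminus\{i\})\cup\{j\}$.

Distinct $a,b\in\Omega$ are \emph{adjacent}, or \emph{neighbors}, if one contains the other or $|a|=|b|=|a\cap b|+1$. For $a\ne b$ let $Q(a,b)$ be the set of $x$ such that $X_x$ divides a monomial of weight $\wt X_aX_b$. Explicitly,
\[Q(a,b)=\{x\mid a\cap b\subset x\subset a\cup b,\ |x|\in\{|a|,|b|\}\}.\]
This set splits into disjoint \emph{complementary pairs}, one for each monomial of that weight. Non-adjacent $a\ne b$ are \emph{close} if they have a common neighbor in $Q(a,b)$.

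\begin{proposition}\label{quadrics}
Let $a\ne b$.
\begin{enumerate}[label=(\alph*)]
\item If $a,b$ are adjacent, then $I$ has no nonzero elements of weight $\wt X_aX_b$. Otherwise $X_aX_b$ occurs in some element of $I$.
\item If $a,b$ are close, then the component of $I$ of weight $\wt X_aX_b$ is spanned by one polynomial, and all monomials of this weight occur in it.
\item Suppose $a,b$ are non-adjacent and have distinct non-adjacent common neighbors $u,v$. If $Q(u,v)$ meets $Q(a,b)$, then $\{u,v\}$ is a complementary pair in $Q(a,b)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For adjacent $a,b$ we have $Q(a,b)=\{a,b\}$ and $X_aX_b\notin I$. Now let $a,b$ be non-adjacent with $|a|\ge|b|$, and choose $j\in b\setminus a$. The classical exchange relation (\cite[Section 9.1]{Fu})
\begin{equation}\label{exchange}
X_aX_b-\sum_{i\in a\setminus b}\pm X_{a-i+j}X_{b-j+i}\in I
\end{equation}
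proves (a).

Let $x$ be a common neighbor. If $|x|\notin\{|a|,|b|\}$, then $x$ is nested with both $a$ and $b$. As $a$ and $b$ are not nested, $x\subset a\cap b$ or $x\supset a\cup b$. If $|x|=|a|=|b|$, then $|b\setminus a|=2$ and $x\in Q(a,b)$. If $|a|>|b|$ and $|x|$ is one of these two numbers, then $|b\setminus a|=1$ and again $x\in Q(a,b)$.

Hence for close $a,b$, deleting $a\cap b$ turns $Q(a,b)$ into one of the following:
\begin{equation}\label{twotypes}
\begin{gathered}
\text{the $2$-subsets of a $4$-set, if }|a|=|b|;\\
\text{the $1$- and $(m-1)$-subsets of an $m$-set, where }m=|a|-|b|+2\ge3.
\end{gathered}
\end{equation}
In both cases~\eqref{exchange} involves all complementary pairs. Restrict to the flags whose members of dimensions $|a|$ and $|b|$ lie between the coordinate subspaces $\bC^{a\cap b}$ and $\bC^{a\cup b}$. The variables indexed by $Q(a,b)$ become, up to sign, the Pl\"ucker coordinates on $\mathrm{Gr}(2,4)$ or $\mathrm{Fl}(1,m-1;m)$. These satisfy just one quadratic relation, which gives (b).

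We have found three types of common neighbors: elements of $Q(a,b)$, subsets of $a\cap b$ and supersets of $a\cup b$. Elements of different types are nested, so $u$ and $v$ in (c) have the same type. If it is the second or the third, then $Q(u,v)$ consists of subsets of $a\cap b$ or of supersets of $a\cup b$, and is disjoint from $Q(a,b)$. If it is the first, then $u,v$ are complementary, because any other two sets in~\eqref{twotypes} are adjacent.
\end{proof}

Next, let $V$ be a minuscule representation of a simple Lie algebra $\mathfrak g$. We take $\mathfrak g$ simply laced, since the other types yield no new varieties. Let $\Omega$ be the set of weights of $V$ and let $I$ be the ideal of the cone over the highest weight orbit, which is generated by quadrics. Put $\wt X_a=(a,1)$ and call $a,b$ adjacent if $a-b$ is a root. Define $Q(a,b)$ and closeness as before. The Bruhat order on $\Omega$ is a Hodge order by~\cite{Se}.

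\begin{proposition}\label{minuscule}
Proposition~\ref{quadrics} holds in the minuscule setting.
\end{proposition}
\begin{proof}
Let roots have squared length $2$. All weights have the same length, so $x+y=a+b$ implies
\begin{equation}\label{sphere}
|x-a|^2+|x-b|^2=|x-y|^2=|a-b|^2.
\end{equation}
Distinct weights are at squared distance at least $2$, with equality exactly for neighbors. Thus $Q(a,b)=\{a,b\}$ for adjacent $a,b$, while $X_aX_b\notin I$.

Every weight vector $v_a$ lies on the cone. The tangent space there is $\mathfrak gv_a$, which is spanned by $v_a$ and the $v_x$ with $x$ adjacent to $a$. If $X_aX_b$ occurs in no quadric in $I$, then the cone contains the span of $v_a$ and $v_b$, so $a,b$ are adjacent. This proves (a).

Let $x=a+\alpha=b+\beta$ be a common neighbor of non-adjacent $a\neq b$. Then $(x,\alpha)=(x,\beta)=1$. We have $(\alpha,\beta)\le0$ since $\alpha-\beta$ is neither zero nor a root, and $1-(\alpha,\beta)=(b,\alpha)\le1$ since $V$ is minuscule. So $(\alpha,\beta)=0$, $|a-b|^2=4$ and $a+b-x=s_\alpha s_\beta x\in\Omega$. Hence every common neighbor lies in $Q(a,b)$, and by~\eqref{sphere} elements of different complementary pairs are adjacent. This proves (c).

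Finally, let $a,b$ be close. A polynomial of weight $\wt X_aX_b$ that omits a monomial $X_xX_y$ of this weight involves only neighbors of $x$. These variables have independent differentials at $v_x$ and so are algebraically independent on the cone. Such a polynomial can lie in $I$ only if it is zero. Together with (a) this proves (b).
\end{proof}

\begin{cor}\label{order}
In either setting, the following hold for any Hodge order.
\begin{enumerate}[label=(\alph*)]
\item Adjacent elements are comparable.
\item If $x<y$ are non-adjacent, then there is a term of the form $(u,v;x,y)$.
\item If $a,b$ are close, then exactly one complementary pair in $Q(a,b)$ is incomparable, and it forms a term with each of the other pairs.
\item If $\{a,b\}$ and $\{u,v\}$ are incomparable pairs and $u,v$ are common neighbors of $a,b$, then $Q(u,v)\cap Q(a,b)=\varnothing$.
\end{enumerate}
\end{cor}
\begin{proof}
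The straightening relations are weight homogeneous and form a basis of the quadratic part of $I$. So (a)--(c) follow from parts (a) and (b) of Proposition~\ref{quadrics}. If (d) failed, then by part (c) of that proposition $a,b$ would be close and $Q(a,b)$ would contain two incomparable complementary pairs.
\end{proof}

\section{The maximal cone of a Hodge order}

We can now prove Theorem~\ref{thmA}, for flag varieties and minuscule varieties at once. The key observation is that the interval of a tight quadruple is small.

\begin{lemma}\label{key}
If $(a,b;c,d)$ is tight, then every element of $[c,d]\setminus\{a,b\}$ is a common neighbor of $a$ and $b$. In particular, $a,b$ are close and $(a,b;c,d)$ is a term.
\end{lemma}
\begin{proof}
Each of these elements lies below both $a$ and $b$ or above both. Suppose one of them is not a common neighbor. After reversing the order if necessary, there is such an element $x$ below $a$ and $b$, and we choose $x$ maximal. Say $x$ is not adjacent to $a$.

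Corollary~\ref{order}(b) provides a term $(u,v;x,a)$. The elements $u,v$ lie strictly between $x$ and $a$. Hence they lie in $[c,d]\setminus\{a,b\}$ and below both $a$ and $b$. By the maximality of $x$ they are common neighbors of $a,b$. But $a\in Q(u,v)\cap Q(a,b)$, contrary to Corollary~\ref{order}(d).

In particular, $c\in Q(a,b)$ is a common neighbor, and Corollary~\ref{order}(c) applies.
\end{proof}

\begin{theorem}\label{main}
The essential terms are precisely the tight quadruples.
\end{theorem}
\begin{proof}
Essential terms are tight by Lemma~\ref{necessary}. Conversely, let $(a,b;c,d)$ be tight. It is a term by Lemma~\ref{key}. We claim that no other term lying in $[c,d]$ involves $c$.

Such a term would have the form $(u,v;c,d')$. If $\{u,v\}=\{a,b\}$, then $d'=d$ by comparing weights. Otherwise $u,v\notin\{a,b\}$, since within $[c,d]$ the elements $a$ and $b$ are incomparable only to each other. Then $u,v$ are common neighbors of $a,b$ by Lemma~\ref{key}, while $c\in Q(u,v)\cap Q(a,b)$. This contradicts Corollary~\ref{order}(d) and proves the claim.

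By Lemma~\ref{face} the terms lying in $[c,d]$ generate a face of $C^\vee$. Among these generators only the vector of $(a,b;c,d)$ has a nonzero coordinate at $c$. So it is not a combination of the others, and it spans an extreme ray of this face and hence of $C^\vee$.
\end{proof}

Theorem~\ref{thmA} follows from this and Proposition~\ref{allterms}.

For an interval $\Pi\subset\Omega$, let $I_\Pi\subset\bC[X_a,a\in\Pi]$ be obtained from $I$ by setting all other variables to zero. For the Bruhat order on a Grassmannian or another minuscule variety, these are the ideals of the Richardson subvarieties.

\begin{cor}\label{richardson}
The restriction of a Hodge order to $\Pi$ is a Hodge order for $I_\Pi$. The facets of its cone are given by the tight quadruples lying in $\Pi$.
\end{cor}
\begin{proof}
Let $\Pi=[x,y]$. By (H2), if a monomial has a factor $X_z$ with $z\not\le y$ or $z\not\ge x$, then so does every monomial obtained from it by straightening. Hence the variables outside $\Pi$ generate an ideal in $R/I$ that is spanned by the standard monomials involving them. So we get a Hodge order for $I_\Pi$ whose terms are the terms lying in $\Pi$. Now apply Lemma~\ref{face} and Theorem~\ref{main}.
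\end{proof}

\section{Hodge orders from arrays}

From now on we work in type A. In this section we attach a monotone Hodge order to every array.

We view $u\in\Omega$ as a word $u_1\dots u_n$ in the letters $0,1$ and set $h_u(i)=u_1+\dots+u_i$. The \emph{semistandard order} is defined by $u\preceq v$ if $h_u(i)\ge h_v(i)$ for all $i$. It is a distributive lattice, with meet and join given by the pointwise maximum and minimum of the functions $h$. It is classical that $\preceq$ is a monotone Hodge order (see~\cite[Theorem 3.5]{M1}; the case of any $K$ follows by taking multigraded components). The group $S_n$ permutes the variables up to sign and preserves $I$. So for $\pi\in S_n$ we have another monotone Hodge order $\preceq_\pi$, with $\pi u\preceq_\pi\pi v$ if and only if $u\preceq v$.

We write $u\lessdot v$ if $v$ covers $u$ in $\preceq$. This happens when $v$ is obtained from $u$ by a \emph{move} of one of two kinds.
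\begin{itemize}
\item A \emph{swap} replaces two consecutive letters $10$ by $01$.
\item A \emph{drop} replaces a final segment $1^\delta$ by $0^\delta$, where $|u|-\delta<|u|$ are consecutive elements of $K$.
\end{itemize}
The altered positions form the \emph{window} of the move. Let $\dn u=\{x\preceq u\}$ and $\up u=\{x\succeq u\}$. Let $W_u\subset S_n$ be generated by the simple transpositions $s_i$ with $u_i=u_{i+1}$.

\begin{lemma}\label{stab}
The group $W_u$ preserves $\dn v$ if $v=u$ or $v\lessdot u$. It preserves $\up v$ if $v=u$ or $u\lessdot v$.
\end{lemma}
\begin{proof}
If $v_iv_{i+1}\ne10$, then $h_v(i)=\max(h_v(i-1),h_v(i+1)-1)$. So the inequality $h_x(i)\ge h_v(i)$ follows from the inequalities at $i\pm1$. Since $s_i$ changes $h_x$ only at $i$, it preserves $\dn v$. If $v\lessdot u$, an occurrence of $10$ in $v$ either is the window of the move or is disjoint from it. Thus $v_iv_{i+1}=10$ implies $u_i\ne u_{i+1}$, and the first claim follows. The second is proved in the same way with $01$ in place of $10$.
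\end{proof}

A \emph{cut} of $u$ is an index $i<n$ with $u_i\ne u_{i+1}$. If the two letters at the cut are the $r$th one and the $t$th zero of $u$, we say that the cut has \emph{box} $p(u,i)=(r,t)\in Y$. Then $r+t-1=i$. With $\gamma_u(j)=(h_u(j),j-h_u(j))$ we have
\begin{equation}\label{box}
p(u,i)=\gamma_u(i-1)+(1,1)=\gamma_u(i+1).
\end{equation}
In particular, the boxes increase with $i$. Note also that any two neighboring boxes of $Y$ are boxes of cuts of one word, namely a word with $101$ or $010$ in the appropriate place.

Fix an array $B$. A \emph{frame} of $u$ is a permutation $\pi$ with $\pi([1,i])=B_{p(u,i)}$ for every cut $i$. Frames exist because these sets are nested, and they form a coset $\pi W_u$. So the \emph{label} $\ell(u)=\pi u\in\Omega$ does not depend on the frame. Explicitly,
\begin{equation}\label{label}
\one_{\ell(u)}=\sum_{i=1}^{n-1}(u_i-u_{i+1})\one_{B_{p(u,i)}}+u_n\one_{[1,n]},
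\end{equation}
where the summands at indices that are not cuts are zero.

\begin{proposition}\label{ideals}
If $\pi$ is a frame of $u$, then $\ell(\dn u)=\pi(\dn u)$ and $\ell(\up u)=\pi(\up u)$. In particular, $\ell:\Omega\to\Omega$ is a bijection.
\end{proposition}
\begin{proof}
First we show that words $v\lessdot u$ have a common frame. Let the window begin at $j$. The functions $\gamma_u$ and $\gamma_v$ agree on $[0,j-1]$. For a drop, all cuts of both words are less than $j$. For a swap, $j$ is a cut of both words and the two functions also agree on $[j+1,n]$. Use the first expression in~\eqref{box} for cuts $i\le j$ and the second for cuts $i\ge j$. We see that for cuts of either word the box depends only on $i$ and increases with $i$. So a common frame $\pi'$ exists.

By induction $\ell(\dn v)=\pi'(\dn v)$, and this equals $\pi(\dn v)$ by Lemma~\ref{stab}. Taking the union over all $v\lessdot u$ and adding $\ell(u)=\pi u$, we get $\ell(\dn u)=\pi(\dn u)$. The argument for $\up u$ is the same. When $u$ is the greatest word, we obtain $\ell(\Omega)=\Omega$.
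\end{proof}

Define an order on $\Omega$ by setting $\ell(u)\le_B\ell(v)$ if $u\preceq v$.

\begin{theorem}\label{existence}
The order $\le_B$ is a monotone Hodge order.
\end{theorem}
\begin{proof}
Monotonicity holds because $|\ell(u)|=|u|$. Let $a=\ell(u)$ and $b$ be incomparable, and let $\pi$ be a frame of $u$. By Proposition~\ref{ideals} the orders $\le_B$ and $\preceq_\pi$ have the same elements below $a$ and the same elements above $a$. So the straightening relation for $\preceq_\pi$ expresses $X_aX_b$ through monomials $X_cX_d$ with $c<_Ba<_Bd$. These are standard for $\le_B$.

Choose a strictly increasing injection $\lambda:(\Omega,\le_B)\to\bZ$, and use this expression with $\lambda(a)>\lambda(b)$. Each use increases the sum of $3^{\lambda(x)}$ over the factors $X_x$ of a monomial. Hence the standard monomials span $R/I$. In each degree there are as many of them as for $\preceq$, so (H1) holds. The expansion of $X_aX_b$ is therefore unique, and exchanging the roles of $a$ and $b$ gives (H2).
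\end{proof}

\begin{example}\label{two}
The array $B_{r,t}=[1,r+t-1]$ gives the semistandard order. Now consider
\[B^0_{r,t}=[1,r-1]\cup[n+1-t,n].\]
By~\eqref{label}, the label $\ell^0(u)$ is obtained from $[1,|u|]$ by replacing $r$ with $n+1-t$ for the box $(r,t)$ of each cut reading $10$.

Order $P=\{(i,j)\mid1\le i\le j\le n\}$ componentwise and identify a box $(r,t)$ with $(r,n+1-t)\in P$. The map
\[u\mapsto J(u)=\{(i,j)\in P\mid h_u(n+i-j)\ge i\}\]
is an order-reversing bijection onto the set of order ideals whose number of diagonal elements lies in $K$. The boxes of cuts reading $10$ are the off-diagonal maximal elements of $J(u)$. The boxes of cuts reading $01$ are minimal in its complement. Comparing with~\cite[Proposition 8.3]{M1}, we see that for complete flags $\le_{B^0}$ is the reverse of the PBW-semistandard order.
\end{example}

\begin{example}\label{pipes}
For $M\subset P$ let $g_M$ be the product of the transpositions $(i\ j)$, $(i,j)\in M$, taken in increasing order; those of incomparable elements commute. Given $O\subset P$, the pipe dream construction of~\cite{M2} assigns to $J=J(u)$ the set $g_M([1,|u|])$, where $M=(J\cap O)\cup\max J$. This set equals $g\ell^0(u)$ with $g=g_{O\cap(J\setminus\max J)}$.

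Put $B_p=g_{\{q\in O\mid q<p\}}B^0_p$. For $p=(i,j)$ the set $B^0_p=[1,n]\setminus[i,j-1]$ is preserved by the transposition of every $q$ that is incomparable to $p$ or covered by $p$. It follows that $B_p=gB^0_p$ for the box $p$ of every cut of $u$. Hence $B$ is an array, and by~\eqref{label} its labels are the sets $g\ell^0(u)$.
\end{example}

\section{Classification of monotone Hodge orders}

We now show that the construction above is exhaustive. Fix a monotone Hodge order $\le$. Call $\pi\in S_n$ \emph{adapted} to $a\in\Omega$ if for all $i\in a$ and $j\notin a$ we have
\[a-i+j<a\iff\pi^{-1}(j)<\pi^{-1}(i).\]
By monotonicity and Corollary~\ref{order}(a), this means that $\le$ and $\preceq_\pi$ compare $a$ with each of its neighbors in the same way.

\begin{lemma}\label{adapted}
Permutations adapted to $a$ exist. If $\pi$ is one of them, then the word $\mu(a)=\pi^{-1}a$ does not depend on $\pi$, and the adapted permutations form the coset $\pi W_{\mu(a)}$. The orders $\le$ and $\preceq_\pi$ have the same elements below $a$ and the same elements above $a$.
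\end{lemma}
\begin{proof}
For $i\in a$ and $j\notin a$, draw an arrow $j\to i$ if $a-i+j<a$, and $i\to j$ otherwise. We claim that for $i,i'\in a$ and $j,j'\notin a$,
\begin{equation}\label{path}
j\to i'\to j'\to i\quad\text{implies}\quad a-i+j<a-i+j'<a.
\end{equation}
Indeed, the pairs
\[\{a-i+j',\,a-i'+j\},\qquad\{a-i+j,\,a-i'+j'\},\qquad\{a,\,a-i-i'+j+j'\}\]
are the complementary pairs of two close elements, so Corollary~\ref{order}(c) applies. The first pair lies below $a$, while each of the other two has an element that is $\ge a$. Hence neither of these two can be the incomparable pair. So the first pair is incomparable and lies between the two elements of the second. As $a-i'+j'>a$, this gives~\eqref{path}.

Our oriented complete bipartite graph thus has no directed $4$-cycles. A longer directed cycle could be shortened by a chord, so there are no directed cycles at all. A permutation is adapted exactly when all arrows point forward in the list $\pi(1),\dots,\pi(n)$, so such lists exist. Split such a list into maximal runs of elements of $a$ and of its complement. Any two elements of consecutive runs are joined by an arrow, so the list is unique up to permutations within runs.

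Next we show by downward induction on $b$ that $b<a$ implies $b\prec_\pi a$. This is clear if $b$ is a neighbor of $a$. Otherwise Corollary~\ref{order}(b) gives a term $(x,y;b,a)$, and $x,y\prec_\pi a$ by induction. Then
\[h_{\pi^{-1}b}=h_{\pi^{-1}x}+h_{\pi^{-1}y}-h_{\pi^{-1}a}\ge h_{\pi^{-1}a},\]
as required. Similarly, $b>a$ implies $b\succ_\pi a$.

Finally, let $b$ be $\le$-incomparable to $a$. The expansion of $X_aX_b$ involves only monomials $X_cX_d$ with $c<a<d$, and these are standard for $\preceq_\pi$. By (H1) for $\preceq_\pi$, the monomial $X_aX_b$ is not standard for $\preceq_\pi$.
\end{proof}

\begin{lemma}\label{cover}
If $a$ covers $b$ with respect to $\le$, then some permutation is adapted to both, and $\mu(b)\lessdot\mu(a)$.
\end{lemma}
\begin{proof}
The elements are adjacent by Corollary~\ref{order}(b). We first find $\pi$ adapted to $a$ such that $\pi^{-1}b\lessdot\pi^{-1}a$, using the arrows and runs defined for $a$ above.

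Suppose $b=a-i+j$. By~\eqref{path} the run containing $i$ immediately follows the run containing $j$. So we may choose $\pi$ listing $i$ immediately after $j$.

Suppose $b\supset a$. Then $|a|$ and $|b|$ are consecutive in $K$, since a set nested between $a$ and $b$ would lie between them in the order. For $i\in a$ and $j\in b\setminus a$, the set $a-i+j$ is contained in $b$ and so lies above $b$. It is comparable to $a$, and $a$ covers $b$, so it lies above $a$. Thus $i\to j$ for all such $i,j$, and we may choose $\pi$ listing $b\setminus a$ last.

Now $a$ covers $b$ in both $\le$ and $\preceq_\pi$, and the two orders have the same elements below $a$. Any neighbor $x$ of $b$ is comparable to $b$ in both orders. Therefore $x<b\iff x<a\iff x\prec_\pi a\iff x\prec_\pi b$. So $\pi$ is adapted to $b$.
\end{proof}

\begin{theorem}\label{classification}
The map $B\mapsto{\le_B}$ is a bijection from arrays to monotone Hodge orders.
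\end{theorem}
\begin{proof}
We first check that $\mu:(\Omega,\le)\to(\Omega,\preceq)$ is an isomorphism. Let $v\lessdot\mu(a)$ and let $\pi$ be adapted to $a$. Then $\pi v<a$, so $\pi v\le b$ for some $b$ covered by $a$. Take $\pi'$ adapted to both $a$ and $b$. By Lemma~\ref{adapted} we have $\pi'^{-1}\pi v\preceq\mu(b)$ and $\pi'^{-1}\pi\in W_{\mu(a)}$. Lemma~\ref{stab} gives $v\preceq\mu(b)$, and hence $v=\mu(b)$.

So $\mu$ maps the elements covered by $a$ onto the words covered by $\mu(a)$. By Lemma~\ref{adapted} it takes a maximal element to the greatest word. Hence $\mu$ is surjective, therefore bijective, and both $\mu$ and $\mu^{-1}$ preserve covers.

For a box $p=(r,t)\in Y$ put $i=r+t-1$. The words having a cut with box $p$ are those with $h_v(i-1)=r-1$ and $h_v(i+1)=r$. They form a nonempty convex sublattice, that is, an interval. For such a word $v$ and any $\pi$ adapted to $\mu^{-1}(v)$, set $B_p=\pi([1,i])$. This does not depend on $\pi$ by Lemma~\ref{adapted}. It does not depend on $v$ by Lemma~\ref{cover}, since an interval is connected by covers. Neighboring boxes are boxes of cuts of one word, so $B$ is an array. A permutation adapted to $\mu^{-1}(v)$ is a frame of $v$. Hence $\ell=\mu^{-1}$, and $\le$ coincides with $\le_B$.

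Conversely, start with the order $\le_B$ of an array $B$. By Proposition~\ref{ideals} a frame of $v$ is adapted to $\ell(v)$. So the construction just given returns $B$.
\end{proof}

\begin{cor}
The Grassmannian $\mathrm{Gr}(k,n)$ has exactly $n!\,2^{(k-1)(n-k-1)}$ Hodge orders. The complete flag variety has exactly $n!\,2^{\binom{n-1}2}$ monotone ones.
\end{cor}
\begin{proof}
The sets $B_{r,1}$ and $B_{\max K,t}$ form a maximal chain of proper nonempty subsets, which can be chosen in $n!$ ways. Fill in the rest by decreasing $r$ and increasing $t$. Each $B_{r,t+1}$ must lie between $B_{r,t}$ and $B_{r+1,t+1}$, where the latter is read as $[1,n]$ if its box is not in $Y$. In both cases this leaves two choices.
\end{proof}

\begin{remark}\label{nonmonotone}
For $K=\{1,2\}$ the ideal $I$ is the Pl\"ucker ideal of $\mathrm{Gr}(2,n+1)$, with $X_{\{i\}}$ viewed as $X_{\{i,*\}}$. Placing $*$ strictly between $1$ and $n$ gives a Hodge order with $\{1\}<\{1,n\}<\{n\}$. Neither this order nor its reverse is monotone.
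\end{remark}

\section{The maximal cone of an array}\label{arraycone}

In this section we list the tight quadruples of $\le_B$. We index coordinates by words, so that $w_u$ is the coordinate corresponding to $X_{\ell(u)}$.

A \emph{diamond} is a word $u$ together with two different moves applicable to it. Their windows are disjoint. The two moves produce words $a$ and $b$, and applying both produces $a\vee b$. Extending the terminology of~\cite{M1}, we call a diamond \emph{special} if there are no letters between the two windows. There are two possibilities.
\begin{enumerate}
\item Both moves are swaps and $u=x\,10\,10\,y$. We set $\delta=1$, $z=0y$ and $z'=1y$.
\item One move is a drop and $u=x\,10\,1^\delta$. We let $z$ and $z'$ be empty.
\end{enumerate}
In both cases $a=x\,0\,1^{\delta+1}z$ and $b=x\,1\,0^{\delta+1}z'$. For $0\le j\le\delta$ define
\[c_j=x\,1^{j+1}\,0\,1^{\delta-j}z,\qquad d_j=x\,0^{j+1}\,1\,0^{\delta-j}z'.\]
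The interval $[c_\delta,d_\delta]$ consists of exactly these words, ordered as
\begin{equation}\label{tails}
c_\delta\prec\dots\prec c_0=u\prec a,b\prec a\vee b=d_0\prec\dots\prec d_\delta.
\end{equation}

Let $i$ be the first position after $x$, and let $(r,t)=p(u,i)$. Put $E=B_{r+1,t+1}$ in case (1) and $E=[1,n]$ in case (2). Consider the two chains
\[B_{r,t}\subset B_{r+1,t}\subset\dots\subset B_{r+\delta,t}\subset E,\qquad B_{r,t}\subset B_{r,t+1}\subset\dots\subset B_{r,t+\delta}\subset E.\]
Each step adds one element. Let $\alpha_0,\dots,\alpha_\delta$ and $\beta_0,\dots,\beta_\delta$ be the elements added in the first and the second chain. Define a permutation $\sigma$ of $[0,\delta]$ by $\alpha_j=\beta_{\sigma(j)}$.

\begin{theorem}\label{explicit}
The cone $C(I,I^m)$ of the order $\le_B$ is defined by the inequalities
\begin{align*}
w_a+w_b&<w_u+w_{a\vee b}&&\text{for every non-special diamond,}\\
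w_a+w_b&<w_{c_j}+w_{d_{\sigma(j)}}&&\text{for every special diamond and every }0\le j\le\delta.
\end{align*}
None of them is redundant, and their number is given by~\eqref{count}.
\end{theorem}
\begin{proof}
By Theorem~\ref{thmA} we must show that these are the tight quadruples. In a tight quadruple $(a,b;c,d)$ both $a$ and $b$ cover $u=a\wedge b$. Indeed, $u\succeq c$, and a word strictly between $u$ and $a$ would be incomparable to $b$. So $a,b$ come from a diamond.

Regard the last summand in~\eqref{label} as the $n$th one. The $j$th summand depends only on $h_u(j-1)$, $u_j$ and $u_{j+1}$. So a move can change it only if $\{j,j+1\}$ meets the window.

Suppose the diamond is not special. Then the two moves change disjoint sets of summands, and $\one_{\ell(a)}+\one_{\ell(b)}=\one_{\ell(u)}+\one_{\ell(a\vee b)}$. The sizes match as well, and $[u,a\vee b]$ has four elements. Hence $(a,b;u,a\vee b)$ is tight.

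Let $(a,b;c,d)$ be another tight quadruple with the same pair. Comparing weights gives $c\ne u$, so we can choose $v$ with $c\preceq v\lessdot u$. In $u$, the window of the move from $v$ reads $01$ or is a final segment of zeros. So it meets at most one of the two windows of the diamond. Say it misses the window of the move producing $a$. That move can then be applied to $v$, giving a word $v'$ with $v\prec v'\prec a$. At the first position $j$ of its window we have $h_{v'}(j)<h_u(j)=h_b(j)$. Hence $v'$ is incomparable to $b$, which contradicts tightness.

Now suppose the diamond is special. Put $\varepsilon=1$ in case (1) and $\varepsilon=0$ in case (2). The summands in~\eqref{label} with index less than $i$ are the same for $b$ and $c_j$, and the same for $a$ and $d_j$. Those with index greater than $i+\delta+1$ are the same for $a$ and $c_j$, and the same for $b$ and $d_j$. The remaining summands add up to
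\begin{align*}
&\one_E-\one_{B_{r,t}}\ \text{ for }a,&&\one_{B_{r,t}}-\varepsilon\one_E\ \text{ for }b,\\
&\one_E-\one_{\{\alpha_j\}}\ \text{ for }c_j,&&\one_{\{\beta_j\}}-\varepsilon\one_E\ \text{ for }d_j.
\end{align*}
Therefore
\[\one_{\ell(c_j)}+\one_{\ell(d_{j'})}-\one_{\ell(a)}-\one_{\ell(b)}=\one_{\{\beta_{j'}\}}-\one_{\{\alpha_j\}}.\]
Since $|c_j|=|a|$ and $|d_{j'}|=|b|$, we see from~\eqref{tails} that the $\delta+1$ quadruples $(a,b;c_j,d_{\sigma(j)})$ are tight. There are no others with this pair. Indeed, $\ell(a)$ and $\ell(b)$ are close by Lemma~\ref{key}, so $Q(\ell(a),\ell(b))$ has just $\delta+2$ complementary pairs by~\eqref{twotypes}.

It remains to count. For $k\in K$ there are $\binom{n-2}2\binom{n-4}{k-2}$ diamonds with two swaps and $|u|=k$. Of these, $(n-3)\binom{n-4}{k-2}$ are special, and each of those gives one extra inequality. For consecutive $k<k+\delta$ in $K$ there are $(n-\delta-1)\binom{n-\delta-2}{k-1}$ diamonds with a drop from $k+\delta$ to $k$. Of these, $\binom{n-\delta-2}{k-1}$ are special, and each of those gives $\delta$ extra inequalities. The total is~\eqref{count}.
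\end{proof}

This completes the proof of Theorem~\ref{thmB}.

\begin{example}\label{complete}
For complete flags we always have $\delta=1$, and~\eqref{count} equals $2^{n-5}(n^2+n-4)$ for $n\ge4$. Every $\sigma$ is the identity for the semistandard array, and every $\sigma$ is the transposition for $B^0$. This recovers Theorems B and C of~\cite{M1}. When $K$ has a gap, a single incomparable pair can give more than two facets. For instance, $K=\{1,n-1\}$ has one diamond and $n-1$ facets.
\end{example}

\section{Comparing the semistandard and PBW-semistandard cones}

In this section $K=[1,n-1]$, and we prove Theorem~\ref{thmC}. Call the vector of a tight quadruple a \emph{normal}. We distinguish the two cones by looking for a face of $C^\vee$ that is a cone over a triangular bipyramid. Such a face has five extreme rays, and the normals spanning them satisfy a relation
\begin{equation}\label{circuit}
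\kappa_1\chi_1+\kappa_2\chi_2=\kappa_3\chi_3+\kappa_4\chi_4+\kappa_5\chi_5,\qquad\text{all }\kappa_i>0.
\end{equation}

\begin{lemma}\label{nocircuit}
No five distinct normals of the semistandard cone satisfy~\eqref{circuit}.
\end{lemma}
\begin{proof}
Let the \emph{position} of a move be the first position of its window. A move in position $i$ decreases $h(i)$ by one and changes no other value of $h$. By Example~\ref{complete} the normals fall into the following classes.
\begin{itemize}
\item For $j\ge i+2$, the class $A_{i,j}$ consists of the vectors of $(a,b;u,a\vee b)$ for all diamonds with moves in positions $i$ and $j$.
\item The class $A_m$ consists of the vectors of $(a,b;c_1,d_1)$ for all diamonds with moves in positions $m-1$ and $m+1$.
\end{itemize}
Normals in the same class have disjoint supports, because each of them is determined by the letters outside the two windows.

The function $v\mapsto h_v(m)^2$ pairs to $2$ with the normals in $A_m$ and to $0$ with all others. For $j\ge i+2$, the function $v\mapsto h_v(i)h_v(j)$ pairs to $1$ with the normals in $A_{i,j}$, and also with those in $A_{i+1}$ if $j=i+2$. It pairs to $0$ with any other normal, since one of its two factors is constant on the support. Hence in any linear relation among normals, the coefficients within each class add up to zero.

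So a class occurring in~\eqref{circuit} occurs on both sides, and at most two classes occur. One class is impossible because the supports are disjoint. Suppose two classes contribute $p$ and $q$ normals. A vector with $4p$ nonzero coordinates is then equal to a vector with $4q$ nonzero coordinates. This contradicts $p+q=5$.
\end{proof}

\begin{lemma}\label{bipyramid}
For $n\ge5$, the cone $C^\vee$ of the array $B^0$ has a face that is a cone over a triangular bipyramid.
\end{lemma}
\begin{proof}
We consider words beginning with $0^{n-5}$ and omit this prefix. The interval $[11001,01010]$ consists of the ten words $s0$ and $s1$ with
\[s\in\{1100,\,1010,\,0110,\,1001,\,0101\}.\]
It contains seven diamonds. Two of them consist of a drop and a swap in positions $3,4$ of $s$. They are special, and each of their tight quadruples involves a word $c_1$ or $d_1$ outside the interval.

Put $\eta_s=e_{s1}-e_{s0}$. The three other diamonds with a drop are not special and give the normals
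\[D_1=\eta_{1100}-\eta_{1010},\qquad D_2=\eta_{1010}-\eta_{0110},\qquad D_3=\eta_{1001}-\eta_{0101}.\]
The two diamonds with two swaps each have one tight quadruple in the interval, namely $(a,b;c_1,d_0)$. They give
\[G_\varepsilon=e_{1100\varepsilon}+e_{0101\varepsilon}-e_{0110\varepsilon}-e_{1001\varepsilon},\qquad\varepsilon=0,1.\]
By Lemma~\ref{face} these five normals generate a face. The vectors $D_1,D_2,D_3,G_0$ are linearly independent, and
\[G_1+D_3=G_0+D_1+D_2.\]
So the face is a cone over a triangular bipyramid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
A combinatorial equivalence of the two closed cones would induce one of their duals. For $n\ge5$ this is ruled out by Lemmas~\ref{nocircuit} and~\ref{bipyramid}.

For $n=4$ and either array, the largest words $d$ of the eight tight quadruples are
\[0101,\ 0011,\ 1010,\ 1001,\ 0010,\ 0001,\ 0100,\ 0110.\]
For $n=3$ they are $010$ and $001$, and for $n=2$ there are no tight quadruples. In each case these words are pairwise distinct. So the normals form a unitriangular system and extend to a basis of $\bZ^\Omega$. Both closed cones are thus unimodularly equivalent to $\bR^{|\Omega|-f}\times\bR_{\ge0}^f$, where $f$ is the number of facets.
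\end{proof}

\end{document}
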